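# A Uniformly Most Efficient Two-Sample Test in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two normal samples share an unknown covariance matrix, and the dimension $p$ is proportional to the sample size $n$ and may exceed it. We ask how much evidence against equality of the means a test can extract. For each shift and covariance matrix, we find the smallest p-value, on the logarithmic scale, that a rotation-invariant test can achieve, even if it is designed for that particular alternative. The answer is an explicit relative entropy between two spectral measures. We then show that one test achieves this optimum at all alternatives simultaneously. It applies Bartlett's statistic to the principal component coordinates of the group labels, has exact level, and needs neither a prior on the shift nor a tuning parameter. The same quantity gives the power envelope at delocalized local alternatives. The proof of optimality is an entropy dissipation argument, which requires no upper bound or regularity condition on the covariance eigenvalues.

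## 1 Introduction

Gene-set analysis and brain imaging often compare two groups on at least as many variables as there are subjects. The variables are correlated, and a test that uses the correlation can gain much power. However, the correlation has to be learned from the same few observations.

We study this question in the normal model. Let $X_1,\dots,X_{n_1}\sim N(\mu_1,\Sigma)$ and $Y_1,\dots,Y_{n_2}\sim N(\mu_2,\Sigma)$ be independent vectors in $\mathbb R^p$, with $\mu_1$, $\mu_2$ and $\Sigma\succ0$ unknown. Put $\delta=\mu_1-\mu_2$ and $n=n_1+n_2-2$. We wish to test
$$\mathbf H_0:\delta=0\quad\text{versus}\quad \mathbf H_1:\delta\ne0. \tag{1}$$

Hotelling's $T^2$ does not exist for $p>n$, and Bai and Saranadasa (BS) [3] showed that it is weak when $p$ is close to $n$. The statistics of BS, Chen and Qin (CQ) [8], and Srivastava and Du (SD) [25] therefore ignore the correlations. Lopes, Jacob and Wainwright (LJW) [19] showed that this can be costly. Their random projection (RP) test applies $T^2$ in about $n/2$ random directions. It has exact level, and it beats these tests under suitable conditions on spectral decay and correlation.

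Later work has sought better ways to use the covariance. Several projections can be combined [21, 26], or the sample covariance can be regularized by a ridge [7, 11]. Li et al. [18] choose the ridge parameter that maximizes local power under a prior on $\delta$. The strongest published result we know is that of Robinson and Latimer [22], who find the best nonlinear shrinkage function for a given Gaussian prior when $p/n$ has a limit in $(0,1)$. These optimality results concern a chosen family of statistics and a chosen prior. They do not say whether another kind of statistic does better, or whether one test can be best for all shifts.

In this paper we answer both questions when $p/n\to\gamma\in(0,\infty)$. We define an explicit quantity $D_n$, depending on $(\delta,\Sigma)$, which is the part of the Kullback–Leibler divergence that remains usable when $\Sigma$ is unknown. No rotation-invariant test has non-vanishing power at level $e^{-(1+\epsilon)D_n}$, even if it is tailored to $(\delta,\Sigma)$. The same holds for the average power of an arbitrary test over orientations. Conversely, a single exact test has power tending to one at level $e^{-(1-\epsilon)D_n}$. When the Mahalanobis distance between the populations stays bounded away from zero and infinity, the direction of $\delta$ is arbitrary.

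Several ingredients have earlier sources. The exactness of our test is an instance of the principle of Läuter, Glimm and Kropf [16], and the coordinates we use appear in variance estimation [15]. Simultaneous optimality on the logarithmic scale goes back to Hoeffding [13] and Bahadur [1]; see [14] for weak signals. Reversed relative entropy is a known rate function for random spectral measures [12], and power envelopes for invariant tests of sphericity were found in [20]. The main new step is the converse, for which the likelihood is an integral over the orthogonal group. We avoid evaluating this integral by borrowing an idea from random matrix universality [6, 10]: a little Gaussian noise mixes eigenvectors whose eigenvalues are close.

Section 2 describes the test. Section 3 contains the optimality theorem (Theorem 1) and the local power envelope (Theorem 2). Section 4 makes comparisons with RP and CQ. The appendices prove the spectral limits and the information bound on which both theorems rest.

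**Notation.** We write $\mathrm{KL}$ for relative entropy, $\mathcal L(\cdot\mid\cdot)$ for a conditional law, and $\psi(v)=v-1-\log v$. The standard normal distribution function is $\Phi$, with quantiles $z_{1-\alpha}$. The Stieltjes transform of a measure $M$ is $m_M(z)=\int(x-z)^{-1}dM(x)$ for $z$ in the upper half-plane $\mathbb C^+$. Measures may charge $+\infty$, where integrands take their limiting values. Constants $C$ do not depend on $n$.

## 2 Spectral Bartlett method

### 2.1 Intuition for the method

Put $N=n+1$. Multiply the $(N+1)\times p$ data matrix on the left by $N$ orthonormal rows that are orthogonal to the vector of ones, the first being proportional to the contrast of the two sample means. This removes the grand mean and leaves
$$Z=\sqrt N\,e\,d^\top+\Xi\,\Sigma^{1/2},\qquad d=\sqrt{\tfrac{n_1n_2}{N(N+1)}}\;\delta . \tag{2}$$
Here $e$ is the first coordinate vector of $\mathbb R^N$, which represents the group labels, and $\Xi\in\mathbb R^{N\times p}$ has independent $N(0,1)$ entries. Let $G=ZZ^\top/N$ have eigenvalues $x_1\ge\dots\ge x_N$ and orthonormal eigenvectors $u_1,\dots,u_N$.

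Under $\mathbf H_0$, the label vector $e$ has no preferred direction relative to $G$, so its energy $(u_i^\top e)^2$ is spread evenly over the spectrum. Under $\mathbf H_1$, it leans towards the vector $Z\Sigma^{-1}\delta$ of Fisher discriminant scores. That vector is unobserved, but its energy is spread unevenly.

Familiar tests each detect one pattern of unevenness. Hotelling's test compares the range of $G$ with its kernel. The BS and ridge statistics use the averages $\sum_if(x_i)(u_i^\top e)^2$ with $f(x)=x$ and $f(x)=-1/(x+\text{const})$. We test for unevenness of any shape.

### 2.2 Formal testing procedure

Let $r=\min\{N,p\}$ be the rank of $G$. For each $B\in\{2,4,8,\dots\}$ with $B\le r$, split $\{1,\dots,r\}$ into $B$ consecutive blocks whose sizes differ by at most one. If $r<N$, add the block $\{r+1,\dots,N\}$. Let $N_j$ be the size of block $j$, and let $U_j$ be the sum of $(u_i^\top e)^2$ over it. Define
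$$T_B=\frac12\sum_jN_j\log\frac{N_j}{NU_j}.$$
This is Bartlett's statistic for homogeneity of variances [5].

Under $\mathbf H_0$ the law of $Z$ is invariant under rotations on the left. Hence the $U_j$, jointly over all $B$, are distributed as if $(u_i^\top e)_{i\le N}$ were uniform on the unit sphere. Let $P_B$ be the exact upper-tail p-value of $T_B$, and put $W=\min_B BP_B$. The null law of $W$ is continuous and depends only on $(N,r)$. Its $\alpha$-quantile $t_\alpha$ is at least $\alpha$, by the union bound.

> **Spectral Bartlett (SB) test at level $\alpha$.**
> 1. Compute the eigenvectors of $G$, ordered by eigenvalue.
> 2. Compute $T_B$ and $P_B$ for $B=2,4,8,\dots$, and form $W$.
> 3. Reject $\mathbf H_0$ if $W\le t_\alpha$.

The level is exactly $\alpha$ for every $\Sigma$. Given the null tables, the cost is $O(n^2p)$ operations when $p\gtrsim n$, as for RP. Theorem 1 also holds for the simpler rule $W\le\alpha$.

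We record two facts. Let $\eta$ be any positive multiple of $(u_i^\top e)_{i\le N}$, with blocks $\eta_{(j)}$. Then
$$T_B=\sum_j\frac{N_j}2\,\psi\Big(\frac{\|\eta_{(j)}\|^2}{N_j}\Big)-\frac N2\,\psi\Big(\frac{\|\eta\|^2}N\Big). \tag{3}$$
Under $\mathbf H_0$ we may take $\eta\sim N(0,I_N)$. The terms of the sum are then independent, and each exceeds $t$ with probability at most $2e^{-t}$ by Chernoff's bound. Applying Markov's inequality to $e^{(1-\epsilon)T_B}$ gives
$$P_B\le(2/\epsilon)^{B+1}e^{-(1-\epsilon)T_B},\qquad 0<\epsilon<1. \tag{4}$$

## 3 Main results and their consequences

### 3.1 The power envelope and the usable divergence

Our benchmark is
$$\beta^*(\alpha)=\sup_\phi\int\mathbb E_{O\delta,\,O\Sigma O^\top}\big[\phi(Z)\big]\,dO,$$
where $dO$ is Haar measure on the orthogonal group of $\mathbb R^p$, and $\phi$ ranges over all randomized level-$\alpha$ tests of (1). The maximizing test may depend on the eigenvalues of $\Sigma$ and on the components of $\delta$ along its eigenvectors. Only the orientation is withheld.

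For a rotation-invariant test, the integral is simply the power at $(\delta,\Sigma)$. This covers Hotelling, BS, CQ, RP, and the ridge and shrinkage tests. For other tests, such as SD, it is the average power over random eigenvectors, a design used in the simulations of LJW. Discarding the grand mean costs nothing when the common location is unknown. Indeed, drawing that location from a suitable normal law gives the grand mean the same distribution at all the parameter values compared below.

Let $(\lambda_l,v_l)$ be the eigenpairs of $\Sigma$, and put
$$c_l=v_l^\top d/\sqrt{\lambda_l},\qquad \Delta_n^2=\sum_lc_l^2=d^\top\Sigma^{-1}d>0 .$$
Let $H_n$ put mass $1/p$ at each $\lambda_l$, and let $K_n$ put mass $c_l^2/\Delta_n^2$ at $\lambda_l$. We assume the following as $n\to\infty$.

**(A0)** $p/n\to\gamma\in(0,\infty)$.

**(A1)** $\lambda_{\min}(\Sigma)\ge1$, and $H_n$ converges weakly to a probability measure $H$ on $[1,\infty)$.

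**(A2)** $\Delta_n\to\Delta\in[0,\infty)$, and $K_n$ converges weakly to $K$ on $[1,\infty]$.

**(A3)** If $\Delta=0$, then $\sum_lc_l^8=O(\Delta_n^8/p^3)$ and $p\max_lc_l^2\to0$ for some choice of eigenvectors.

The constant 1 in (A1) is a choice of scale. Spikes of any size are allowed. If $p/n$ stays in a compact subset of $(0,\infty)$, and $\operatorname{tr}(\Sigma)/(p\lambda_{\min}(\Sigma))$ and $\Delta_n$ are bounded, then (A0)–(A2) hold along subsequences after rescaling. Assumption (A3) is void when $\Delta>0$. It holds in probability for the spherical shifts of LJW when $\Delta_n^2\log p\to0$.

We use the following results of Silverstein [23] and Silverstein and Choi [24]. For $z\in\mathbb C^+$, the equation
$$z=\zeta(w):=w+\gamma w\int\frac{\lambda}{w-\lambda}\,dH(\lambda) \tag{5}$$
has a unique solution $w=w(z)$ in $\mathbb C^+$, and $-1/w(z)=m_F(z)$ for a probability measure $F$. This measure is the limiting eigenvalue distribution of $\Xi\Sigma\Xi^\top/N$. It has mass $(1-\gamma)_+$ at zero. The function $m_F$ extends continuously to $(0,\infty)$, where $F$ has density $\operatorname{Im}m_F/\pi$.

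Define a second probability measure $S$ on $[0,\infty]$ by
$$m_S(z)=\frac{m_K(w)}{A(w)},\qquad A(w)=1+\Delta^2\int\frac{\lambda}{\lambda-w}\,dK(\lambda),\qquad w=w(z). \tag{6}$$
Lemma 1 below shows that $S$ exists and describes the energy of the discriminant scores. Let $s$ be the density, with respect to $F$, of the absolutely continuous part of $S$. The energy of the labels is described by $L=(F+\Delta^2S)/(1+\Delta^2)$. The *usable divergence* is
$$D_n=N\Delta_n^4\,\mathcal E,\qquad 
\mathcal E=\begin{cases}\dfrac{\mathrm{KL}(F\,\|\,L)}{2\Delta^4},&\Delta>0,\\[2mm] \dfrac14\displaystyle\int(s-1)^2\,dF,&\Delta=0.\end{cases}$$

These expressions are explicit. From (6), $m_L=-1/(wA(w))$. Taking imaginary parts on the real axis, with $w=w(x)$, gives
$$\begin{aligned}\mathrm{KL}(F\|L)&=\log(1+\Delta^2)-\int\log(1+\Delta^2s)\,dF\\
&=(1-\gamma)_+\log(1+\Delta^2)+\int_{x>0}\log\frac{|A(w)|^2}{1+\Delta^2\int\lambda^2|\lambda-w|^{-2}dK(\lambda)}\,dF(x).\end{aligned} \tag{7}$$
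When $\Delta=0$, we have $s(x)=|w|^2\int|\lambda-w|^{-2}dK(\lambda)$ for $x>0$. In all cases $s(0)=0$.

### 3.2 Optimality at every alternative

Let $\beta_{\rm SB}(\alpha)$ denote the power of the SB test at $(\delta,\Sigma)$.

**Theorem 1.** *Assume (A0)–(A3) and $D_n\to\infty$, and fix $\epsilon\in(0,1)$.*

*(a) If $\log(1/\alpha_n)\le(1-\epsilon)D_n$, then $\beta_{\rm SB}(\alpha_n)\to1$.*

*(b) If $\log(1/\alpha_n)\ge(1+\epsilon)D_n$, then $\beta^*(\alpha_n)\to0$.*

The optimality can also be stated without assuming that any limits exist.

**Corollary 1.** *Suppose that $p/n$ and $\Delta_n$ stay in compact subsets of $(0,\infty)$, that $\lambda_{\min}(\Sigma)\ge1$, and that the $H_n$ are tight. Then for all $\alpha_n\to0$ and $\epsilon\in(0,1)$,*
$$\liminf_{n\to\infty}\big\{\beta_{\rm SB}(\alpha_n^{1-\epsilon})-\beta^*(\alpha_n)\big\}\ge0 .$$
*The same holds when $\Delta_n\to0$, provided that (A3) holds.*

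**Remarks.** The theorem says that $-\log W/D_n\to1$ in probability, and that no valid invariant p-value is smaller on this scale. Thus one procedure has Bahadur efficiency one at every alternative. The case $\Delta=0$ extends this to levels that tend to zero arbitrarily slowly.

In the first line of (7), the term $\log(1+\Delta^2)$ is the classical exponent of Hotelling's test in fixed dimension. The integral is the exact price of working in high dimensions.

### 3.3 Reduction to a mutual information

It is convenient to replace $\sqrt N e$ by a Gaussian vector. Let $\mathbb Q$ be the model
$$y\sim N(0,I_N),\qquad Z=y\,d^\top+\Xi\Sigma^{1/2},$$
with $y$ independent of $\Xi$. Let $\mathbb Q_0$ be the product of the laws of $y$ and $G$ under $\mathbb Q$.

Any level-$\alpha$ test of (1) transfers to this model. First average it over right rotations of $Z$. The result is a function of $G$ whose power is the integral in the definition of $\beta^*$. Apply this function to $O_yGO_y^\top$, where $O_y$ is an orthogonal matrix with $O_yy=\|y\|e$. For the SB test, this amounts to replacing $e$ by $y/\|y\|$.

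Under $\mathbb Q_0$, the matrix $O_yGO_y^\top$ has the null law for covariance $\Sigma+dd^\top$. So the transferred test has size at most $\alpha$. Under $\mathbb Q$, the matrix $O_yZ$ follows (2) with $\sqrt N$ replaced by $\|y\|$. By convexity, the relative entropy of (2) with respect to this mixture is at most
$$\tfrac12\Delta_n^2\,\mathbb E(\|y\|-\sqrt N)^2\le\Delta_n^2 .$$
This bound has the following consequence.

**(T)** If the rejection probability under $\mathbb Q$ tends to 0 or 1, so does the power in model (2). If $\Delta=0$, the two differ by $o(1)$.

Put $\sigma^2=1/(1+\Delta_n^2)$ and $g=(\sigma/\Delta_n)Z\Sigma^{-1}d$. Under $\mathbb Q$ we have $g\sim N(0,I_N)$, and normal regression gives $y\mid Z\sim N(\sigma\Delta_ng,\sigma^2I_N)$. Choose the $u_i$ as functions of $G$, and set $\eta_i=u_i^\top y$ and $a_i=u_i^\top g$. Then
$$\eta_i=\sigma(\Delta_na_i+\varepsilon_i),\qquad \varepsilon\sim N(0,I_N)\text{ independent of }Z. \tag{8}$$
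Let $F_n$ put mass $1/N$ at each $x_i$, and let $S_n$ put mass $a_i^2/N$ at $x_i$.

**Lemma 1.** *Under $\mathbb Q$ and (A0)–(A3), $F_n\to F$ and $S_n\to S$ weakly on $[0,\infty]$, in probability. Moreover, $S(\{0\})=0$ and $S\ne F$. If $\Delta=0$, then $S\ll F$ and $\int s^4dF\le C$, where $C$ depends only on $\gamma$ and the constant in (A3). In particular, $0<\mathcal E<\infty$.*

The next proposition is the main step. It bounds the information about the labels that is contained in the entire Gram matrix.

**Proposition 1.** *Under (A0)–(A3), the mutual information $J_n=\mathrm{KL}(\mathbb Q\|\mathbb Q_0)$ between $y$ and $G$ satisfies*
$$J_n\le(1+o(1))D_n+o(1).$$

Lemma 1 is proved in Appendix A, and Proposition 1 in Appendix B.

### 3.4 Proof of Theorem 1 and Corollary 1

By (T), it suffices to work under $\mathbb Q$.

*Part (a).* Let $\mathcal C$ be the class of Lipschitz functions $f$ on $[0,\infty)$ that are eventually constant and satisfy $\Delta^2\sup f<1$. Put $\omega_\Delta(v)=\Delta^{-4}\psi(1-\Delta^2v)$ and $\omega_0(v)=v^2/2$. Then
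$$2\mathcal E=\sup_{f\in\mathcal C}\Big\{\frac1{1+\Delta^2}\int f\,d(S-F)-\int\omega_\Delta(f)\,dF\Big\}. \tag{9}$$
For $\Delta>0$, this is the variational formula $\mathrm{KL}(F\|L)=\sup_\theta\{\int\log\theta\,dF+\int(1-\theta)\,dL\}$ over positive continuous functions $\theta$ on $[0,\infty]$, with $\theta=1-\Delta^2f$. For $\Delta=0$, it holds because $\mathcal C$ is dense in $L^2(F)$.

Fix $f\in\mathcal C$ and $B$. Let $\bar f_i$ be the maximum of $f(x_{i'})$ over the block containing $i$. We have $\psi(v)\ge\log\theta+(1-\theta)v$ for all $\theta>0$. Applying this in (3) with $\theta=1-\Delta_n^2\bar f_i$ gives
$$2T_B\ge\sum_i\big\{\Delta_n^2\bar f_i(\eta_i^2-1)-\Delta_n^4\omega_{\Delta_n}(\bar f_i)\big\}-N\psi(\|y\|^2/N).$$
The last term is $O_P(1)$. By (8), given $Z$, the variable $\eta_i^2-1$ has mean $\sigma^2\Delta_n^2(a_i^2-1)$, and the sum has variance $O_P(N\Delta_n^4)$.

The blocks are consecutive and $f$ has bounded variation. Therefore $\bar f_i\ge f(x_i)$ and $N^{-1}\sum_i(\bar f_i-f(x_i))\le C_f/B$. Since $N\Delta_n^4\to\infty$, we obtain
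$$\frac{2T_B}{N\Delta_n^4}\ge\sigma^2\int f\,d(S_n-F_n)-\int\omega_{\Delta_n}(f)\,dF_n-\frac{C_f'}B-o_P(1).$$
By Lemma 1 and (9), we can choose $f$, and then a fixed $B$, so that $T_B\ge(1-\epsilon/3)D_n$ with probability tending to one. On that event, (4) gives
$$W\le B(6/\epsilon)^{B+1}e^{-(1-\epsilon/3)^2D_n}\le\alpha_n$$
for large $n$. This proves (a).

*Part (b).* Suppose that (b) fails. Then along a subsequence there are rejection events $E_n$, possibly involving independent randomization, with $\mathbb Q_0(E_n)\le e^{-(1+\epsilon)D_n}$ and $\mathbb Q(E_n)\ge c>0$. Fix $\epsilon'\in(0,c\epsilon)$. By (a), there are events $A_n$ with $\mathbb Q_0(A_n)\le e^{-(1-\epsilon')D_n}$ and $\mathbb Q(A_n)\to1$.

Apply the data processing inequality to the partition $\{A_n\cap E_n,\ A_n\setminus E_n,\ A_n^c\}$:
$$\begin{aligned}J_n&\ge(1+\epsilon)D_n\,\mathbb Q(A_n\cap E_n)+(1-\epsilon')D_n\,\mathbb Q(A_n\setminus E_n)-\log3\\&\ge(1-\epsilon'+c\epsilon-o(1))D_n .\end{aligned}$$
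This contradicts Proposition 1. ∎

*Corollary 1.* Pass to a subsequence along which (A0)–(A2) hold, and along which $D_n$ and $\log(1/\alpha_n)/D_n$ converge in $[0,\infty]$. If $D_n$ is bounded, so is $J_n$, and then $\alpha_n\to0$ forces $\beta^*(\alpha_n)\to0$. If $D_n\to\infty$, use (b) when the second limit exceeds one. Otherwise use (a) at level $\alpha_n^{1-\epsilon}$. ∎

### 3.5 Local power envelope

We now turn to fixed levels, the regime studied by BS, CQ and LJW.

**Theorem 2.** *Assume (A0)–(A3) and $D_n\to D\in(0,\infty)$. Then for each $\alpha\in(0,1)$,*
$$\beta^*(\alpha)\to\Phi\big(\sqrt{2D}-z_{1-\alpha}\big).$$
*Let $f\in\mathcal C$ have positive variance under $F$. Consider the test that rejects for large $\sum_if(x_i)(u_i^\top e)^2$, calibrated exactly given the eigenvalues. Its limiting power is $\Phi(\rho\sqrt{2D}-z_{1-\alpha})$, where $\rho$ is the correlation of $f$ and $s$ under $F$.*

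**Remarks.** The relative efficiency of a weighted statistic is thus a squared correlation. The best weight is $s$, which depends on the direction of the shift through $K$. We do not claim that the SB test attains the envelope at a fixed level. Corollary 1 shows that its loss disappears, on the logarithmic scale, as the level decreases.

*Proof.* Here $\Delta=0$, so by (T) we may work under $\mathbb Q$. Put $f_i=f(x_i)-\int f\,dF_n$ and
$$\Theta_n=\frac N{\|y\|^2}\cdot\frac{\sum_if_i\eta_i^2}{(2\sum_if_i^2)^{1/2}} .$$
Given the eigenvalues, $\Theta_n$ is an increasing function of the statistic in the theorem. Under $\mathbb Q_0$ it is conditionally asymptotically $N(0,1)$, so its critical value tends to $z_{1-\alpha}$.

Under $\mathbb Q$, expand $\eta_i^2=\sigma^2(\varepsilon_i^2+2\Delta_na_i\varepsilon_i+\Delta_n^2a_i^2)$. The first term contributes an asymptotically $N(0,1)$ variable, and the second contributes $O_P(\Delta_n)$. By Lemma 1, the third contributes $\rho\sqrt{2D}+o_P(1)$. This proves the second assertion. Since $\rho$ can be arbitrarily close to one, it also proves the lower bound on $\beta^*$.

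For the upper bound, take any level-$\alpha$ tests with decisions $\phi_n\in\{0,1\}$, and any $f$ with $\rho>0$. Along a subsequence, $(\Theta_n,\phi_n)$ converges in law under both $\mathbb Q_0$ and $\mathbb Q$. By lower semicontinuity and Proposition 1, the relative entropy between the limits is at most $D$. The first coordinate accounts for $\rho^2D$ of it.

Let $q_0$ and $q_1$ be the limiting conditional rejection probabilities given the first coordinate $\Theta$. The chain rule and Pinsker's inequality give
$$\mathbb E_1|q_1(\Theta)-q_0(\Theta)|\le\sqrt{(1-\rho^2)D/2},$$
where $\mathbb E_1$ refers to $\Theta\sim N(\rho\sqrt{2D},1)$. The Neyman–Pearson lemma gives $\mathbb E_1q_0(\Theta)\le\Phi(\rho\sqrt{2D}-z_{1-\alpha})$. Add the two bounds and let $\rho\to1$. ∎

## 4 Performance comparisons

### 4.1 Comparison with RP

Consider Hotelling's test in dimension $k\sim\kappa N$, with $\kappa\in(0,1)$ and squared distance $\Delta_k^2$. Under the null, $T^2/(n+T^2)$ has a beta law with parameters $k/2$ and $(N-k)/2$. Under the alternative, it concentrates at $(\kappa+\Delta_k^2)/(1+\Delta_k^2)$. The beta tail shows that $-(2/N)$ times its log p-value tends to
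$$\log(1+\Delta_k^2)-\kappa\log(1+\Delta_k^2/\kappa). \tag{10}$$
For $\kappa=\gamma<1$ and $\Delta_k=\Delta$, this is the lower bound on (7) given by Jensen's inequality. So Hotelling's test is efficient only when $s=1/\gamma$ almost everywhere on the nonzero spectrum.

**Example 1.** Let $\Sigma=I$. On the nonzero spectrum, $|w-1|^2=\gamma$, and the argument of the last logarithm in (7) equals $1+\Delta^2-\Delta^2x/(\gamma+\Delta^2)$. The same expression gives the contribution of $x=0$. For real $w\ge1+\sqrt\gamma$, differentiation verifies that
$$\int\log(\zeta(w)-x)\,dF(x)=\log w+\frac\gamma{w-1}+\gamma\log(1-1/w).$$
Taking $w=1+\max\{\Delta^2,\gamma/\Delta^2\}$ yields
$$\frac{2D_n}N\to\begin{cases}\Delta^2-\gamma\log(1+\Delta^2/\gamma),&\Delta^4\le\gamma,\\[1mm] \log\dfrac{1+\Delta^2}{1+\gamma/\Delta^2}+\dfrac\gamma{\Delta^2}-\gamma\log(1+\Delta^{-2}),&\Delta^4>\gamma.\end{cases}$$
The first line is also the exponent of the chi-square test that knows $\Sigma$. Ignorance of $\Sigma$ therefore costs nothing relative to that test until $\Delta^4$ reaches $\gamma$.

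The RP test has exponent (10) with $\Delta_k^2=\kappa\Delta^2/\gamma$. For weak signals, its efficiency is $\kappa(1-\kappa)/\gamma$. Table 1 evaluates both formulas at the ratios used in the simulations of LJW.

**Table 1.** Limits of $-(2/N)\log(\text{p-value})$ for $\Sigma=I$, $\gamma=2$ and $\kappa=1/2$.

| $\Delta^2$ | 0.1 | 1 | 10 |
|---|---|---|---|
| SB (optimal) | 0.00242 | 0.189 | 2.22 |
| RP | 0.000298 | 0.0204 | 0.357 |
| Ratio | 8.1 | 9.3 | 6.2 |

### 4.2 Comparison with CQ

For bounded spectra, the local power of the BS and CQ tests is asymptotic to $\Phi\big(N\|d\|^2/(\sqrt2\|\Sigma\|_F)-z_{1-\alpha}\big)$ [3, 8]. Following LJW, we measure efficiency by the squared ratio of the shifts inside $\Phi$.

**Proposition 2.** *Under the conditions of Theorem 2, with $\lambda_{\max}(\Sigma)$ bounded, the efficiency of CQ relative to the envelope is the squared correlation of $x$ and $s(x)$ under $F$. It equals one if and only if $dK(\lambda)\propto\lambda\,dH(\lambda)$.*

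*Proof.* Expanding (5) and (6) at infinity gives $\int x\,d(S-F)=\int\lambda\,dK$ and $\operatorname{Var}_F(x)=\gamma\int\lambda^2dH$. The first claim follows.

The correlation is one exactly when $s(x)=b_0+b_1x$ for some constants $b_0$ and $b_1$. By (5) and (6), this means that
$$m_K(w)=b_0m_F+b_1(1+zm_F)=-\frac{b_0}w+b_1\gamma\int\frac{\lambda\,dH}{\lambda-w}.$$
Since $K$ has no atom at zero, this is equivalent to $b_0=0$ and $dK=b_1\gamma\lambda\,dH$. ∎

For spherical shifts, $dK\propto\lambda^{-1}dH$. So the CQ test is inefficient at every limiting spectrum other than a point mass.

## 5 Conclusion

We have identified the evidence about a mean shift that is available when the covariance is unknown and the dimension is proportional to the sample size. To first order, all of it lies in the way the energy of the labels is distributed over the sample spectrum. One exact test collects it at every alternative, without estimating $\Sigma$ or specifying a prior.

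The results assume Gaussian data and bounded $p/n$, and for vanishing signals they assume (A3). Calibrating $W$ by permutation keeps the test valid whenever the two samples have a common distribution, but we have not studied its efficiency in that setting. The case $p/n\to\infty$ with rapidly decaying eigenvalues also remains open.

## Appendix A. Spectral limits

The arguments below are unchanged if the lower bound 1 in (A1) is replaced by $1/2$.

### A.1 Proof of Lemma 1

Limits of this type are known for bounded spectra [2, 17]. We include a proof because we allow unbounded eigenvalues.

The rows of $Z$ are independent $N(0,\Sigma')$ vectors, where $\Sigma'=\Sigma+dd^\top$. By interlacing, the eigenvalues $\lambda_l'$ of $\Sigma'$ have limiting law $H$. Hence $F_n\to F$ by [23].

Write $G=N^{-1}\sum_l\lambda_l'\xi_l\xi_l^\top$ with independent $\xi_l\sim N(0,I_N)$. Then $g=\sum_lb_l\xi_l$, where $b$ is the unit vector $(\sigma/\Delta_n)\Sigma'^{1/2}\Sigma^{-1}d$ expressed in the eigenbasis of $\Sigma'$. Fix $z\in\mathbb C^+$, and put $M_{lk}=\xi_l^\top(G-z)^{-1}\xi_k/N$. Thus $m_{S_n}(z)=\sum_{l,k}b_lb_kM_{lk}$.

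For $l\ne k$, form the $2\times2$ matrix $Q$ of these quantities for the pair $(l,k)$, with the terms $l$ and $k$ deleted from $G$. Independence and interlacing give $Q=m_F(z)I+o_P(1)$, uniformly in $(l,k)$. By Woodbury's identity, the corresponding block of $M$ is
$$\big(Q^{-1}+\operatorname{diag}(\lambda_l',\lambda_k')\big)^{-1}=\operatorname{diag}\Big(\frac1{\lambda_l'-w},\frac1{\lambda_k'-w}\Big)+o_P(1).$$
This is again uniform, because $|\lambda-w|\ge\operatorname{Im}w$. The errors vanish in $L^2$, since $|M_{lk}|\le\|\xi_l\|\|\xi_k\|/(N\operatorname{Im}z)$.

Changing the sign of one $\xi_l$ leaves $G$ fixed, so the $M_{lk}$ with $l<k$ are orthogonal in $L^2$. Therefore
$$m_{S_n}(z)=\sum_l\frac{b_l^2}{\lambda_l'-w}+o_P(1)=\Delta_n^{-2}\,d^\top(\Sigma'-w)^{-1}\Sigma^{-1}d+o_P(1).$$
By the Sherman–Morrison formula, this converges to $m_K(w)/A(w)$. The total mass of $S_n$ tends to one, so $S$ exists and $S_n\to S$.

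Next,
$$S_n([0,\epsilon])\le\epsilon\,\|(\sigma/\Delta_n)\Sigma^{-1}d\|^2\le\epsilon/\lambda_{\min}(\Sigma),$$
so $S(\{0\})=0$. If $S=F$, then (6) forces $\int\lambda(\lambda-w)^{-1}dK=0$. This is impossible, because the integral either has positive imaginary part or equals one.

Finally, let $\Delta=0$. By (A3) and Hölder's inequality, $|\int f\,dK_n|\le C\|f\|_{L^{4/3}(H_n)}$ for every continuous $f$ on $[1,\infty]$. Passing to the limit gives $K\ll H$, with density bounded in $L^4(H)$.

For $q\ge0$, let $S^q$ be the measure with Stieltjes transform $\int q(\lambda)(\lambda-w(z))^{-1}dH(\lambda)$. The map $q\mapsto S^q$ is linear and positive, and it preserves mass. The imaginary part of (5) gives $\gamma\int\lambda^2|\lambda-w|^{-2}dH<1$. Using $|w|^2\le2|\lambda-w|^2+2\lambda^2$, we get
$$\operatorname{Im}m_{S^1}(z)=\operatorname{Im}m_F(z)\int\frac{|w|^2\,dH}{|\lambda-w|^2}\le\Big(2+\frac2\gamma\Big)\operatorname{Im}m_F(z).$$
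Thus $S^1\le(2+2/\gamma)F$, and by monotone convergence $S^q\ll F$ for every integrable $q$. The map $q\mapsto dS^q/dF$ is bounded on $L^1$ and on $L^\infty$, hence on $L^4$. Take $q=dK/dH$. ∎

### A.2 Stability of the usable divergence

Let $t_n\to t$ in $[0,1/2]$, and replace $\Sigma$ by $\Sigma-t_nI$ while keeping $d$ fixed. The new sequence satisfies (A0)–(A3), with lower bound $1/2$ in (A1). Its squared distance is $(\theta_t+o(1))\Delta_n^2$, where
$$\theta_t=\int\frac{\lambda}{\lambda-t}\,dK\in[1,2].$$
We mark its limiting objects with a superscript $t$. As $t\to0$, we have $\theta_t\to1$, $H^t\to H$ and $K^t\to K$.

**Lemma 2.** $\limsup_{t\to0}\mathcal E^t\le\mathcal E$.

*Proof.* Fix $x>0$ at which $F$ has positive density. Then $w(x)\in\mathbb C^+$ and $\zeta(w(x))=x$. Take a small closed disc in $\mathbb C^+$, centered at $w(x)$, on whose boundary $\zeta\ne x$. On this disc, $\zeta^t\to\zeta$ uniformly.

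By Rouché's theorem, for small $t$ and all $z\in\mathbb C^+$ near $x$, the equation $\zeta^t=z$ has a root in the disc. By uniqueness, that root is $w^t(z)$. Letting $z\to x$ and shrinking the disc shows that $w^t(x)\to w(x)$. Hence the density of $F^t$ at $x$ converges to that of $F$. By (6), the ratio $s^t(x)=\operatorname{Im}m_{S^t}(x)/\operatorname{Im}m_{F^t}(x)$ converges to $s(x)$.

If $\Delta>0$, apply Fatou's lemma in the first line of (7). If $\Delta=0$, Scheffé's lemma gives $F^t\to F$ in total variation. Together with the uniform bound on $\int(s^t)^4dF^t$, this gives $\int(s^t)^2dF^t\to\int s^2dF$. ∎

## Appendix B. Proof of Proposition 1

We group the eigenvalues into narrow cells and split $J_n$ into three parts. The first is the information in the energies of the cells, and it produces $D_n$. The second comes from a few leftover coordinates. The third is the information in the directions within the cells, and we show that it is negligible.

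We use the following standard inequalities; see [4].

- Let a probability law have smooth positive density $q$ with respect to the uniform law on a centered sphere in $\mathbb R^m$, with $m\ge3$. Its relative entropy is at most
$$\frac1{2(m-2)}\,\mathbb E_q\sum_{i<k}\big((\eta_k\partial_i-\eta_i\partial_k)\log q\big)^2 .$$
On a product of spheres, these bounds add.
- A law with density $q$ with respect to $N(0,I)$ has relative entropy at most $\frac12\mathbb E_q\|\nabla\log q\|^2$.
- If a Lebesgue log-density has Hessian at most $-\frac12I$, then $\operatorname{Var}(f)\le2\,\mathbb E\|\nabla f\|^2$.

### B.1 Three auxiliary lemmas

Fix $h\in(0,1)$, and let $N\ge4h^{-3/2}$. Define the cells
$$C_j=\{x:(j-1)h\le\sqrt x<jh\},\qquad 1\le j\le\lceil h^{-5/4}\rceil .$$
Call a cell *full* if it contains $N_j\ge h^{3/2}N$ eigenvalues of $G$. Sums over $j$ below run over the full cells. Let $\eta_{(j)}$ and $a_{(j)}$ be the corresponding subvectors, and put $\bar a_j=\|a_{(j)}\|^2/N_j$. Let $\mathcal R$ be the set of indices that lie in no full cell.

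Under $N(0,I_N)$, the radii $\|\eta_{(j)}\|$, the vector $\eta_{\mathcal R}$, and the directions $\eta_{(j)}/\|\eta_{(j)}\|$ are independent. Apply the chain rule in this order, conditionally on $G$:
$$J_n=\mathbb E\,\mathrm{KL}\big(\mathcal L(\eta\mid G)\,\|\,N(0,I_N)\big)=J_{\rm rad}+J_{\rm rest}+J_{\rm ang}. \tag{11}$$

Let $\tilde Z=ZO$, where $O$ is an independent Haar orthogonal matrix. Given $G$, the matrix $\tilde Z$ is independent of $y$. Writing $q$ for Lebesgue densities of $\tilde Z$, define
$$\Lambda(y,\tilde Z)=\frac{q(\tilde Z\mid y)}{q(\tilde Z)},\qquad \mathcal F=\mathbb E\,\big\|\nabla_{\tilde Z}\log\Lambda\big\|_F^2 .$$
The function $\Lambda$ is smooth and positive. It is the density of $\mathcal L(y\mid G)$ with respect to $N(0,I_N)$. It satisfies $\Lambda(O_1y,O_1\tilde ZO_2)=\Lambda(y,\tilde Z)$ for all orthogonal $O_1$ and $O_2$.

**Lemma 3.** $J_{\rm ang}\le2\sqrt h\,\mathcal F$.

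*Proof.* Write $\tilde Z=\sum_{i\le N}\varsigma_iu_i\tilde v_i^\top$, where $\varsigma_i=\sqrt{Nx_i}$ and $\tilde v_i=0$ for $i>r$. Put
$$M_{ik}=u_i^\top(\nabla_{\tilde Z}\log\Lambda)\,\tilde v_k,\qquad R_{ik}=\big\langle\nabla_y\log\Lambda,\ (u_iu_k^\top-u_ku_i^\top)y\big\rangle .$$
Differentiating the invariance in $O_1$ along $u_iu_k^\top-u_ku_i^\top$ gives
$$R_{ik}=\varsigma_iM_{ki}-\varsigma_kM_{ik}.$$
Differentiating the invariance in $O_2$ along $\tilde v_i\tilde v_k^\top-\tilde v_k\tilde v_i^\top$ gives
$$0=\varsigma_iM_{ik}-\varsigma_kM_{ki},$$
which is trivially true if $i>r$ or $k>r$. Adding the two identities yields
$$R_{ik}=(\varsigma_i-\varsigma_k)(M_{ik}+M_{ki}).$$

Within a cell, $|\varsigma_i-\varsigma_k|\le h\sqrt N$, so $R_{ik}^2\le2h^2N(M_{ik}^2+M_{ki}^2)$. Given $G$, the radii and $\eta_{\mathcal R}$, the directions have density proportional to $\Lambda$ on a product of spheres. The logarithmic Sobolev inequality therefore gives
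$$J_{\rm ang}\le\mathbb E\sum_j\frac1{2(N_j-2)}\sum_{i<k:\ x_i,x_k\in C_j}R_{ik}^2\le\frac{h^2N}{h^{3/2}N-2}\,\mathbb E\sum_{i,k}M_{ik}^2\le2\sqrt h\,\mathcal F .\qquad∎$$

**Lemma 4.** $J_{\rm rad}\le\mathbb E\sum_j\frac{N_j}2\,\psi\big(\sigma^2(1+\Delta_n^2\bar a_j)\big)+\Delta_n^2h^{-3/2}$.

*Proof.* By convexity, we may condition on $Z$, which makes the radii independent. Let $\xi$ and $\varepsilon$ be independent standard normal vectors in $\mathbb R^{N_j}$. By (8), the relative entropy of the $j$th radius equals that of the spherical vector
$$\tilde\eta=\sigma\big(\Delta_n\sqrt{N_j\bar a_j}\;\xi/\|\xi\|+\varepsilon\big).$$
Its second moment per coordinate is $v=\sigma^2(1+\Delta_n^2\bar a_j)$. Hence
$$\mathrm{KL}\big(\tilde\eta\,\|\,N(0,I)\big)=\mathrm{KL}\big(\tilde\eta\,\|\,N(0,vI)\big)+\tfrac{N_j}2\psi(v).$$

Represent $N(0,vI)$ as $\sigma(\Delta_n\sqrt{\bar a_j}\,\xi+\varepsilon)$, and condition on $\xi$. The first term on the right is then at most
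$$\tfrac12\Delta_n^2\bar a_j\,\mathbb E(\sqrt{N_j}-\|\xi\|)^2\le\Delta_n^2\bar a_j .$$
Finally, $\mathbb E\sum_j\bar a_j\le\mathbb E\|g\|^2/(h^{3/2}N)=h^{-3/2}$. ∎

**Lemma 5.** *Let $\Delta=0$, and let $\mathcal R$ be any index set determined by $G$. Then*
$$\mathbb E\,\mathrm{KL}\big(\mathcal L(\eta_{\mathcal R}\mid\eta_{\mathcal R^c},G)\,\|\,N(0,I)\big)\le C\Delta_n^4\sqrt{N\,\mathbb E|\mathcal R|}+o(1).$$
*In particular, $J_n\le CN\Delta_n^4+o(1)$.*

*Proof.* Given $y$, the vectors $\xi_l=Zv_l/\sqrt{\lambda_l}$ are independent with laws $N(c_ly,I_N)$. Let $\mathcal G$ be the $\sigma$-field generated by the matrices $\xi_l\xi_l^\top$. It determines $G$. Given $\mathcal G$, the density of $y$ with respect to $N(0,I_N)$ is proportional to $e^{V(y)}$, where
$$V(y)=\sum_l\log\cosh(c_l\xi_l^\top y)-\tfrac12\Delta_n^2\|y\|^2 .$$
Let $\Pi$ be the projection onto the span of the $u_i$ with $i\in\mathcal R$. By convexity and the Gaussian logarithmic Sobolev inequality, the quantity in the lemma is at most $\frac12\mathbb E\|\Pi\nabla V\|^2$.

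For a large constant $C_0$, the event $\Omega=\{\lambda_{\max}(\sum_l\xi_l\xi_l^\top)\le C_0N\}$ belongs to $\mathcal G$ and fails with exponentially small probability [9]. Since $\|\nabla V\|\le\sum_l|c_l|\|\xi_l\|+\Delta_n^2\|y\|$, the complement of $\Omega$ contributes $o(1)$.

The Hessian is
$$\nabla^2V=\sum_lc_l^2\operatorname{sech}^2(c_l\xi_l^\top y)\,\xi_l\xi_l^\top-\Delta_n^2I .$$
On $\Omega$ and for large $n$, (A3) gives $\nabla^2V\preceq C_0N\max_lc_l^2\,I\preceq\frac12I$, and also
$$\operatorname{tr}(\nabla^2V)^4\le C\Big(N^4\sum_lc_l^8+N\Delta_n^8\Big)\le CN\Delta_n^8 .$$
The conditional law of $y$ is symmetric and $\nabla V$ is odd, so $\nabla V$ has conditional mean zero. The Poincaré and Cauchy–Schwarz inequalities now give, on $\Omega$,
$$\mathbb E\big[\|\Pi\nabla V\|^2\mid\mathcal G\big]\le2\,\mathbb E\big[\operatorname{tr}\big(\Pi(\nabla^2V)^2\big)\mid\mathcal G\big]\le C\Delta_n^4\sqrt{N|\mathcal R|}.$$
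Taking expectations completes the proof. ∎

### B.2 Choice of a noise level

If $N\Delta_n^4\to0$ along a subsequence, the proposition follows there from Lemma 5. We may therefore assume $\liminf N\Delta_n^4>0$.

For $t\in[0,1/2]$, let $J_n(t)$ and $\mathcal F(t)$ refer to the parameters $(d,\Sigma-tI)$. Decreasing $t$ adds independent isotropic Gaussian noise to $\tilde Z$, whatever the value of $O$. The information $J_n(t)$ is the entropy of $\tilde Z$ minus its conditional entropy given $y$. Apply de Bruijn's identity [27] to both terms, and use $\nabla\log q(\tilde Z)=\mathbb E[\nabla\log q(\tilde Z\mid y)\mid\tilde Z]$. This gives
$$J_n(\tau)-J_n(0)=\frac12\int_0^\tau\mathcal F(t)\,dt . \tag{12}$$
All terms are finite and differentiable, because each law is a convolution of a nondegenerate Gaussian with a law having finite second moments.

We also have $J_n(1/2)\le CN\Delta_n^4$. For $\Delta=0$, this is Lemma 5. For $\Delta>0$, it follows by bounding $J_n(1/2)$ by the information between $y$ and $Z$, which is at most $\frac N2\log(1+2\Delta_n^2)$.

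Fix $\tau\in(0,1/2]$. By (12), there is a $t_n\in[0,\tau]$ such that
$$J_n\le J_n(t_n),\qquad \mathcal F(t_n)\le CN\Delta_n^4/\tau . \tag{13}$$
Pass to a subsequence with $t_n\to t$. We apply (11) to $(d,\Sigma-t_nI)$. By Lemma 3 and (13),
$$J_{\rm ang}\le C\sqrt h\,N\Delta_n^4/\tau . \tag{14}$$

### B.3 Completion of the proof

Put $\epsilon_h=2h^{1/4}+F([h^{-1/2},\infty))$, which tends to zero with $h$. Since $\Sigma-t_nI\preceq\Sigma$, the tails of $F^t$ are bounded by those of $F$. Counting the cells shows that $\limsup\mathbb E|\mathcal R|/N\le\epsilon_h$. It also shows that the cells with $F^t(C_j)>h^{3/2}$ carry all but $\epsilon_h$ of the mass of $F^t$. These cells are full with probability tending to one.

Write $\tilde\Delta_n$ for the distance under $\Sigma-t_nI$, and $\tilde\Delta$ for its limit. In this subsection, $\sigma^2=1/(1+\tilde\Delta_n^2)$.

*The case $\Delta>0$.* Conditioning on $Z$ and using (8) gives
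$$J_{\rm rest}\le\tfrac12\,\mathbb E\big[\sigma^2\tilde\Delta_n^2\|a_{\mathcal R}\|^2+|\mathcal R|\,\psi(\sigma^2)\big].$$
Add the bound of Lemma 4. Since $\mathbb E\|a\|^2=N$ and $\sigma^2(1+\tilde\Delta_n^2)=1$, the linear terms cancel, leaving
$$J_{\rm rad}+J_{\rm rest}\le\frac N2\log(1+\tilde\Delta_n^2)-\frac12\,\mathbb E\sum_jN_j\log(1+\tilde\Delta_n^2\bar a_j)+O(1).$$

For a cell with $F^t(C_j)>h^{3/2}$, Lemma 1 gives $N_j/N\to F^t(C_j)$. The portmanteau theorem gives $\|a_{(j)}\|^2/N\ge\int_{C_j}s^t\,dF^t-o_P(1)$. By Jensen's inequality and Fatou's lemma, this cell contributes at least $N\{\int_{C_j}\log(1+\tilde\Delta^2s^t)\,dF^t-o(1)\}$ to the expected sum.

Again by Jensen's inequality, the remaining set contributes at most $\epsilon_h\log(1+2\Delta^2/\epsilon_h)$ to the integral $\int\log(1+\tilde\Delta^2s^t)\,dF^t$. Hence, by (7),
$$\limsup\frac{J_{\rm rad}+J_{\rm rest}}{N\Delta_n^4}\le\theta_t^2\,\mathcal E^t+\frac{\epsilon_h}{2\Delta^4}\log\Big(1+\frac{2\Delta^2}{\epsilon_h}\Big).$$

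*The case $\Delta=0$.* By convexity and Lemma 5, $J_{\rm rest}\le(C\sqrt{\epsilon_h}+o(1))N\Delta_n^4$. Since $\psi(v)\le(v-1)^2/(2\sigma^4)$ for $v\ge\sigma^2$, Lemma 4 gives
$$J_{\rm rad}\le\frac{\tilde\Delta_n^4}4\,\mathbb E\sum_jN_j(\bar a_j-1)^2+o(1).$$
The sum divided by $N$ is at most $h^{-3/2}\|g\|^4/N^2+1$, so it is uniformly integrable. Cells with $F^t(C_j)=0$ are not full, with probability tending to one. For the other cells, $\bar a_j\to S^t(C_j)/F^t(C_j)$, because $S^t\ll F^t$. Jensen's inequality now gives
$$\limsup\frac{J_{\rm rad}+J_{\rm rest}}{N\Delta_n^4}\le\theta_t^2\,\mathcal E^t+C\sqrt{\epsilon_h}.$$

In both cases, (11), (13) and (14) show that
$$\limsup_{n\to\infty}\frac{J_n}{N\Delta_n^4}\le\sup_{0\le t\le\tau}\theta_t^2\,\mathcal E^t+\frac{C\sqrt h}\tau+r(h),$$
where $r(h)\to0$ as $h\to0$. Let $h\to0$, and then let $\tau\to0$. By Lemma 2, the right side has upper limit at most $\mathcal E$. ∎
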